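# Spectral Self-Calibration in Sensor Arrays of Arbitrary Geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sensors of an array multiply their measurements by unknown complex gains, which often have to be estimated together with the sources being observed. For arrays without a regular layout, existing subspace methods rely on partial or approximate calibration, or need a number of sensors quadratic in the number $s$ of sources. This paper shows that a linear number suffices with no knowledge of the gains. We propose a non-iterative spectral algorithm that intersects the signal subspace with modulated copies of itself. For every configuration of sources in $\mathbb R^d$, it recovers the gains and sources from almost every array of $2s+d$ sensors, even when the sources are correlated and off the grid. A finite version runs in polynomial time for fixed $d$ and has error linear in the noise. For well-separated sources and random arrays of order $s\log s$ sensors in a polynomially large field of view, it tolerates a constant noise level, whatever the gains. When the sources come from a finite dictionary, $(1+\varepsilon)s$ sensors suffice in polynomial time, while $s+1$ sensors do not suffice for any method.

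## 1 Introduction

Locating point sources with an array of sensors is a basic task in radar, acoustics and radio astronomy. The standard tools are subspace methods such as MUSIC (Schmidt, 1986), which test whether the response to a candidate location lies in the leading eigenspace of the data covariance. They allow any array geometry and correlated sources, and they need only slightly more sensors than sources.

These methods require a calibrated array. In practice, electronics and propagation multiply each sensor's output by an unknown complex gain, and arbitrary phase errors make the test fail. Estimating the gains and the sources from the same data is called *self-calibration*. The same problem arises in blind super-resolution, where the gains are Fourier samples of an unknown point spread function.

Self-calibration is well understood for uniform arrays, whose repeated baselines give extra linear equations. For a general layout, the classical approach of Weiss and Friedlander (1990) alternates between sources and gains, and needs a good starting point. Methods that avoid a starting point do so by squaring the data, which raises the number of sensors to order $s^2$. This leaves a long-standing question: *can an array of arbitrary geometry be self-calibrated efficiently, with a global guarantee, from $O(s)$ sensors?*

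We answer this question affirmatively. Our contributions are as follows:

- We give a non-iterative algorithm that is exact for every set of $s$ sources in $\mathbb R^d$ and almost every array of $2s+d$ sensors. The gains and the nonsingular source covariance are arbitrary.
- We prove that a finite version has error linear in the noise level, and that this dependence is optimal. For random arrays and separated sources, the constants do not depend on the number of sources or on the gains.
- For sources in a finite dictionary, we show that $(1+\varepsilon)s$ sensors suffice in polynomial time for each fixed $\varepsilon>0$. The leading constant is optimal.

Our method rests on the fact that translating the sources is a diagonal operation, so it commutes with the gains. We can therefore compare the sources with their own translates before calibrating. An extreme translate overlaps the original in a single source, and that source calibrates the array.

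We review earlier work and fix notation below. Section 2 gives the model, its identifiability and the algorithms. Section 3 states the main results, and Section 4 discusses what remains open. All proofs are in the appendices.

### 1.1 Related Work

For uniform arrays, self-calibration can use the Toeplitz structure of the covariance (Paulraj and Kailath, 1985; Eldar et al., 2020) or shift invariance (Astély et al., 1999). For other layouts, iterative schemes are standard (Cornwell and Wilkinson, 1981; Weiss and Friedlander, 1990). Further methods assume known calibrator sources (Wijnholds and van der Veen, 2009), calibrated reference sensors (Ramamohan et al., 2021), or calibrated subarrays (Pesavento et al., 2002).

The closest results for general layouts are those of Liu et al. (2011) and Liu and Liao (2018). They remove the phase errors by multiplying the data, or the signal eigenvectors, entrywise by their conjugates. These products span a space with one direction for each difference of two sources. For sources in general position there are $s^2-s+1$ differences, so a noise subspace exists only with order $s^2$ sensors.

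In the mathematical literature the problem is called blind gain and phase calibration. Li et al. (2016) study identifiability, and Ling and Strohmer (2018) give an algorithm for signals in a known subspace. Wang and Chi (2016) treat the full Fourier matrix with random sparse signals. For jointly sparse signals and a Gaussian sensing matrix, Li et al. (2019) prove recovery from about $s$ sensors given a good initial estimate, but their initialization is guaranteed only with about $s^2$ sensors. Wang et al. (2026) approach jointly sparse blind deconvolution by Riemannian optimization. Recent analyses of off-grid estimation (Fannjiang and Li, 2026; Kalra et al., 2026) concern a known instrument response. We know of no earlier efficient algorithm with a global guarantee for general layouts, unknown phases and $o(s^2)$ sensors.

Several of our ingredients are classical. Sums of modulated noise projectors appear in the gain update of Weiss and Friedlander (1990), evaluated there at current estimates of all the sources. Rank-drop tests are used by Pesavento et al. (2002). Superposing a point set on its translates goes back to crystallography (Buerger, 1959), and starting from the longest difference is standard in the turnpike problem (Skiena et al., 1990). Our analysis of random arrays uses inequalities of Ingham type with divided differences (Ingham, 1936; Baiocchi et al., 2002). The new step is to carry out the superposition on the uncalibrated signal subspace and to make it stable.

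### 1.2 Notation

We write $|x|$ for the Euclidean norm on $\mathbb R^d$, and $\|\cdot\|$ for the Euclidean norm of a complex vector or the spectral norm of a matrix. The standard basis of $\mathbb R^d$ is $e_1,\dots,e_d$, and $S-S=\{x-x':x,x'\in S\}$. Constants $c_d$ and $C_d$ depend only on $d$ and may change between lines. "Almost every" refers to Lebesgue measure on the sensor positions. Running times count exact arithmetic operations, with each eigendecomposition of an $n\times n$ matrix charged $\mathrm{poly}(n)$.

## 2 The Uncalibrated Array Model

Consider $n$ sensors at known positions $u_1,\dots,u_n\in\mathbb R^d$. The response to a source at $x\in\mathbb R^d$ is
$$a(x)=\big(e^{i\langle u_j,x\rangle}\big)_{j=1}^n .$$
For a planar array, $d=2$ and $x$ holds the direction cosines of the source. For a finite set $S$, let $A_S$ have columns $a(x)$, $x\in S$. Put $D_t=\mathrm{diag}(a(t))$, so that $D_ta(x)=a(x+t)$.

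**Definition 1 (Uncalibrated Array Model).** The observed covariance is
$$R=\Gamma\,(A_SQA_S^*+E)\,\Gamma^*,$$
where:

- $S\subset\mathbb R^d$ is an unknown set of $s\ge2$ sources, with $s$ known;
- $\Gamma=\mathrm{diag}(g)$ holds unknown nonzero complex gains;
- $Q$ is an unknown positive definite source covariance;
- $E$ is an unknown Hermitian error.

The *signal subspace* is $W=\mathrm{range}(\Gamma A_S)$.

The pairs $(g,S)$ and $(\alpha D_tg,\,S-t)$ have the same signal subspace for all $\alpha\ne0$ and $t\in\mathbb R^d$. We call such pairs *equivalent*, and recovery is always meant up to equivalence.

Call the array *shift-independent for $S$* if, for every $t$, the vectors $a(z)$ with $z\in S\cup(S+t)$ are linearly independent.

**Theorem 2.1 (Identifiability).**

*(a) If the array is shift-independent for $S$, then every pair $(g',S')$ with $|S'|=s$ and signal subspace $W$ is equivalent to $(g,S)$.*

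*(b) If $n\ge2s+d$, then for each $S$ almost every array is shift-independent for $S$. If $n\ge(d+2)s$, then almost every array is shift-independent for all $S$ simultaneously.*

### 2.1 Shift-and-Intersect Calibration

For $S_0\subset S$, write $W_{S_0}=\mathrm{range}(\Gamma A_{S_0})$. The algorithm is built on three observations about shift-independent arrays.

- **Observation 1:** *Modulating the signal subspace translates the sources and leaves the gains unchanged.*

Indeed, $D_t$ commutes with $\Gamma$, so $D_tW=\mathrm{range}(\Gamma A_{S+t})$.

- **Observation 2:** *Intersecting subspaces intersects the source sets.*

By linear independence, $W\cap D_{-t}W=W_{S\cap(S-t)}$. This space is nonzero exactly when $t\in S-S$.

- **Observation 3:** *An extreme difference isolates one source.*

The lexicographically largest element of $S-S$ is $x_{\max}-x_{\min}$, and no other pair has this difference. The corresponding intersection is the line through $\Gamma a(x_{\min})$, which is the gain vector up to equivalence.

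> **Algorithm 1 (Shift and intersect).** *Input:* $R$, with $E=0$.
> 1. Let $W$ be the range of $R$.
> 2. Find the lexicographically largest $t$ with $W\cap D_{-t}W\ne\{0\}$.
> 3. Let $\hat g$ be a nonzero vector in this intersection.
> 4. Return $\hat g$ and $\hat S=\{z: D_z\hat g\in W\}$.

**Proposition 2.1.** *If the array is shift-independent for $S$, then Algorithm 1 returns a pair equivalent to $(g,S)$.*

Steps 2 and 4 are scans over $\mathbb R^d$, like the single scan in MUSIC. Algorithm 2 below replaces them by finite searches.

**Remark 1 (Partial Fourier matrices).** Suppose $S\subset\mathbb Z_p$ with $p$ prime, and the sensors are any $n\ge2s$ distinct rows of the $p\times p$ Fourier matrix. All square submatrices of that matrix are invertible by Chebotarev's theorem (see Tao, 2005), so the array is shift-independent.

Replace Steps 2 and 3 by one pass over $t\in\mathbb Z_p$. Start from $V=W$, and replace $V$ by $V\cap D_{-t}W$ whenever this is nonzero. The result is some $W_{S_0}$. If $x,x'\in S_0$, then every $t\in S-x$ was used, so $S+(x'-x)\subset S$. Since $p$ is prime and $s<p$, this forces $x=x'$. Recovery is therefore exact for every $S$ and every choice of $2s$ rows.

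### 2.2 Calibration from Noisy Data

Noise creates two difficulties. Gains of unequal size distort the estimated subspace, and we handle this by normalizing $R$. Also, when $d\ge2$, many pairs of sources can have nearly the same extreme difference, as happens for points on a circle. We therefore use $d$ shifts at once and choose them to form the widest feasible pattern.

> **Algorithm 2 (Stable shift and intersect).** *Input:* $R$, $s$, a diameter bound $\rho$, and a tolerance $\eta>0$.
> 1. Form $\tilde R_{jk}=R_{jk}/\sqrt{R_{jj}R_{kk}}$. Let $\hat P$ project onto the eigenvectors of its $s$ largest eigenvalues. Put $H_t=D_t^*(I-\hat P)D_t$ and $\tau=2\sqrt{d+1}\,\eta$.
> 2. Let $\mathcal G=\{t\in(\eta/\sqrt d)\mathbb Z^d:|t|\le\rho+1\}$. Keep those $t\in\mathcal G$ with $\lambda_{\min}(H_0+H_t)\le\tau^2$.
> 3. Call a tuple $(t_1,\dots,t_d)$ of kept points *feasible* if $\lambda_{\min}(H_0+\sum_mH_{t_m})\le\tau^2$. Choose a feasible tuple maximizing the *width* $\sum_m\langle e_m,t_m\rangle$. Let $y$ be a unit eigenvector for that smallest eigenvalue.
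> 4. For $l=1,\dots,s$, let $\hat x_l$ minimize $F(t)=\|(I-\hat P)D_ty\|$ over the points of $\mathcal G$ at distance more than $1/2$ from $\hat x_1,\dots,\hat x_{l-1}$.
> 5. Return $\hat x_1,\dots,\hat x_s$ and $\hat g_j=\sqrt{R_{jj}}\,y_j$.

## 3 Main Results

We first fix the unit of length.

**Assumption 1 (Scale).** All $|u_j|\le1$, distinct sources are at distance at least $1$, and $\mathrm{diam}(S)\le\rho$.

This can always be arranged by measuring $x$ in units of the smaller of the source separation and the resolution $1/\max_j|u_j|$. The next assumption quantifies shift-independence. Let
$$\gamma_x(t)=\min\{1,\mathrm{dist}(x+t,S)\}.$$

**Assumption 2 (Shift Separation).** There are $0<\mu\le1\le\beta$ such that, for all $b\in\mathbb C^S$ and $|t|\le\rho+1$,
$$\mu\sqrt n\,\|b\|\le\|A_Sb\|\le\beta\sqrt n\,\|b\|,\tag{1}$$
$$\mathrm{dist}\big(D_tA_Sb,\ \mathrm{range}\,A_S\big)^2\ge\mu^2n\sum_{x\in S}|b_x|^2\gamma_x(t)^2.\tag{2}$$

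Neither assumption involves the gains. Let $M=A_SQA_S^*+E$, and suppose its diagonal is positive. We measure the noise and the imbalance of received power by
$$\nu=\frac{\|E\|}{n\,\lambda_{\min}(Q)},\qquad \kappa^2=\frac{\max_jM_{jj}}{\min_jM_{jj}}.$$
If $E=0$, then $\kappa^2$ is at most the condition number of the source correlation matrix. In particular, $\kappa=1$ for uncorrelated sources of any powers.

### 3.1 Stable Recovery

**Theorem 3.1.** *Suppose Assumptions 1 and 2 hold and*
$$\frac{2\kappa^2\nu}{\mu^2}\le\eta\le\frac{c_d\,\mu^2}{\kappa^2\beta}.$$
*Then there is a pair $(g^\circ,\{x_1^\circ,\dots,x_s^\circ\})$ equivalent to $(g,S)$ for which the output of Algorithm 2 satisfies*
$$\max_l|\hat x_l-x_l^\circ|+\Big(\frac1n\sum_j\Big|\frac{\hat g_j}{g_j^\circ}-1\Big|^2\Big)^{1/2}\le\frac{C_d\,\kappa^2\beta}{\mu^2}\,\eta .$$
*The running time is at most $C_d\big[(\rho/\eta)^d+(\kappa\beta/\mu)^{d^2}s^{2d}\big]\mathrm{poly}(n)$.*

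The next result shows that Assumption 2 holds for almost every array, and with uniform constants for random arrays.

**Theorem 3.2.**

*(a) If $n\ge2s+d$, then for each $S$ and $\rho$ almost every array satisfies Assumption 2 with $\beta=\sqrt s$ and some $\mu>0$.*

*(b) Let $p$ be a bounded probability density, supported in the unit ball and bounded below on some ball. There are constants $\Delta_0,C,\mu,\beta$, depending only on $d$ and $p$, with the following property. Suppose $S$ is $\Delta_0$-separated with diameter at most $\rho$, the $u_j$ are drawn independently from $p$, and*
$$n\ge Cs\log(s\rho/\delta).$$
*Then Assumption 2 holds with probability at least $1-\delta$.*

**Corollary 3.1 (Random Arrays).** *In the setting of Theorem 3.2(b), there are constants $c',C'>0$ such that the following holds with probability at least $1-\delta$, simultaneously for all $g$, $Q$ and $E$ with $\kappa\le2$. If $C'\nu\le\eta\le c'$, then Algorithm 2 has error $O(\eta)$ and runs in time $O\big((\rho/\eta)^d+s^{2d}\big)\mathrm{poly}(n)$.*

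**Example 1 (Finitely Many Snapshots).** Take a random array as above. Let $Y=\Gamma(A_SX+\sigma Z)$ hold $T\ge\max\{s,\log n\}$ snapshots, where $Z$ is standard complex Gaussian and $I\preceq XX^*/T\preceq2I$. Then $R=YY^*/T$ satisfies Definition 1 with $Q=XX^*/T$ and
$$E=\frac{\sigma}{T}(A_SXZ^*+ZX^*A_S^*)+\frac{\sigma^2}{T}ZZ^* .$$
With probability $1-O(1/n)$, standard Gaussian bounds give $\|XZ^*\|=O(\sqrt{nT})$ and $\|Z\|^2=O(n+T)$, and every row of $Z$ has squared norm $O(T)$. If $\sigma^2\le cs$ for a small constant $c$, it follows that $\kappa\le2$ and $\nu=O(\sigma/\sqrt T+\sigma^2/n)$. So $O(s+\log n)$ snapshots suffice, even when the noise at each sensor is a constant fraction of the total signal power.

### 3.2 Approaching the Minimal Number of Sensors

When $n<2s$, two shifted subspaces always intersect. Intersecting more of them removes this obstacle.

**Theorem 3.3.** *Let $\mathcal X\subset\mathbb R^d$ be a dictionary of $N$ points, let $n\ge s+2$, and put $k=\lceil (s-1)/(n-s)\rceil$. There is an algorithm that, for almost every array, recovers every pair $(g,S)$ with $S\subset\mathcal X$ from noiseless data in time $N^{k+2}\mathrm{poly}(n)$.*

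If $n\ge(1+\varepsilon)s$, then $k\le\lceil1/\varepsilon\rceil$. The dictionary may be arbitrarily fine, and no separation is assumed.

### 3.3 Necessity of the Sensor Count and the Error Rate

**Theorem 3.4.**

*(a) Let $n\le s+1$, and let $S,S'$ be any two sets of size $s$. For almost every array, every noiseless covariance generated by $S$ is also generated by $S'$, with suitable gains and source covariance.*

*(b) Under Assumption 1, let $Q=I$ and $0<\nu_0<1$. Moving one source by $\nu_0/2$, without reducing the separation, gives a set $S'$ with the following property. Every estimator has location error at least $\nu_0/8$ for $S$ or for $S'$, on data with $\kappa=1$ and $\nu\le\nu_0$.*

Thus the leading constant in Theorem 3.3 cannot be lowered, and the location error in Corollary 3.1 has the optimal order in $\nu$.

### 3.4 Overview of the Proof of Theorem 3.1

The proof, given in Appendix B, has three steps.

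**Step 1: Removing the gain magnitudes.** Normalization replaces $g$ by gains whose moduli differ by a factor of at most $\kappa$. Their signal subspace is estimated to within $\eta$.

**Step 2: Pinning a single source.** A pattern formed by $d+1$ extreme sources is feasible, so the selected pattern is almost as wide. Such a pattern fits approximately into $S$ at no more than one source. By (2), the eigenvector $y$ concentrates on that source. The $\ell_2$ form of (2) controls all other sources together, so no factor of $s$ is lost.

**Step 3: Locating the remaining sources.** With $y$ as the calibration, $F(t)$ is comparable to the distance from $t$ to a translate of $S$, capped at one.

## 4 Discussion

We have shown that an array of general geometry can be self-calibrated from $O(s)$ sensors, without initialization, calibrators or assumptions on the gains. For random arrays, a logarithmic factor more sensors gives stability at a constant noise level.

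Some questions remain. Off the grid, our count $2s+d$ is about twice the lower bound $s+2$. Theorem 3.3 closes this gap asymptotically only for finite dictionaries and noiseless data. Our error bound is optimal for worst-case noise, but we do not claim the Cramér–Rao rate for Gaussian noise, and we have not tested the method numerically. Finally, we require $Q$ to be nonsingular, which excludes fully coherent sources.

## A Proofs of Identifiability and Exact Recovery

**Lemma A.1.** *Suppose the array is shift-independent for $S$, and let $y=\Gamma A_Sb$. Then $D_ty\in W$ if and only if $x+t\in S$ for every $x$ with $b_x\neq0$.*

*Proof.* We have $\Gamma^{-1}D_ty=\sum_xb_xa(x+t)$. By independence, this lies in the span of $\{a(z):z\in S\}$ exactly when all coefficients outside $S$ vanish. ∎

**Lemma A.2.** *Let $\Theta\subset\mathbb R^q$ be open, with $q\ge0$. Let $\phi_1,\dots,\phi_m:\Theta\times\mathbb R^d\to\mathbb C$ be real-analytic, and suppose $\phi_1(\theta,\cdot),\dots,\phi_m(\theta,\cdot)$ are linearly independent for each $\theta$. If $n\ge m+q$, then for almost every $u$ the matrix $(\phi_l(\theta,u_j))_{j,l}$ has rank $m$ for all $\theta\in\Theta$.*

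*Proof.* Suppose the rank is less than $m$ at $(\theta,u)$. Then at least $n-m+1\ge q+1$ rows lie in the span of the preceding rows.

For such a row $j$, take a nonzero minor of maximal size in the preceding rows, possibly the empty minor. Border it by row $j$ and one more column. The resulting determinant vanishes at $(\theta,u)$. As a function of $u_j$, it is a nontrivial combination of the $\phi_l(\theta,\cdot)$, so it is not identically zero. By analyticity, some $u_j$-derivative $G_j$ of its real or imaginary part, possibly of order zero, vanishes at the point and has a nonzero derivative in some coordinate of $u_j$.

The function $G_j$ does not depend on later sensors. So the Jacobian of $q+1$ such functions in the chosen coordinates is triangular and nonsingular. Hence $(\theta,u)$ lies on a smooth manifold of dimension $nd-1$. Only countably many manifolds arise in this way, and their projections to the $u$-coordinates have measure zero. ∎

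*Proof of Theorem 2.1.* (a) Fix $x'\in S'$, and write $\Gamma'a(x')=\Gamma A_Sb$, where $\Gamma'=\mathrm{diag}(g')$. Modulating this vector by any $t\in S'-x'$ keeps it in $W$. By Lemma A.1, each $x$ with $b_x\ne0$ satisfies $S'-x'+x\subset S$, and equality holds by cardinality. A finite set is not invariant under a nonzero translation, so there is only one such $x$. Thus $S'=S-(x-x')$ and $g'=b_xD_{x-x'}g$.

(b) Distinct exponentials are linearly independent. For fixed $S$, apply Lemma A.2 with $\Theta=\mathbb R^d\setminus(S-S)$ and $m=2s$. Then apply it with $q=0$ to each of the finitely many $t\in S-S$.

For the simultaneous statement, translate one source to the origin, which only rescales the rows. The other sources and $t$ form $sd$ parameters. Each pattern of coincidences between $S$ and $S+t$ defines a relatively open subset of a linear subspace of these parameters. Apply Lemma A.2 to each pattern, with $q\le sd$ and $m\le2s$. ∎

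*Proof of Proposition 2.1.* Since $Q$ is positive definite, the range of $R$ is $W$. By Lemma A.1, Step 2 selects the largest element of $S-S$. The lexicographic order is total and translation invariant, so this element is $x_{\max}-x_{\min}$ and has no other representation. Hence $\hat g$ is a multiple of $\Gamma a(x_{\min})=D_{x_{\min}}g$. Lemma A.1 then gives $\hat S=S-x_{\min}$. ∎

## B Proof of Theorem 3.1

We use repeatedly that $D_t$ is unitary and $\|D_t-D_{t'}\|\le|t-t'|$. Every point of norm at most $\rho$ is within $\eta$ of $\mathcal G$. We take $c_d$ small enough for each smallness condition below, including $\eta\le1/(8d)$.

**Step 1: Removing the gain magnitudes.** Since $R_{jj}=|g_j|^2M_{jj}$, the numbers $g_j/\sqrt{R_{jj}}$ have modulus $M_{jj}^{-1/2}$. Multiply them by one positive constant to obtain $\tilde g_j$ with $1\le|\tilde g_j|\le\kappa$. With $\tilde\Gamma=\mathrm{diag}(\tilde g)$, the matrix $\tilde R$ is a positive multiple of $\tilde\Gamma M\tilde\Gamma^*$.

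Let $P$ project onto $\tilde W=\mathrm{range}(\tilde\Gamma A_S)$. By (1), the nonzero eigenvalues of $\tilde\Gamma A_SQA_S^*\tilde\Gamma^*$ are at least $\lambda=\mu^2n\lambda_{\min}(Q)$. The error $\tilde E=\tilde\Gamma E\tilde\Gamma^*$ has norm at most $\kappa^2\nu n\lambda_{\min}(Q)\le\eta\lambda/2$.

Let $\hat U$ and $\hat\Lambda$ hold the top $s$ eigenvectors and eigenvalues of $\tilde\Gamma M\tilde\Gamma^*$. Weyl's inequality gives $\hat\Lambda\succeq(\lambda/2)I$. Also $(I-P)\hat U\hat\Lambda=(I-P)\tilde E\hat U$. Therefore
$$\|\hat P-P\|=\|(I-P)\hat U\|\le\eta.\tag{3}$$
Because $|\tilde g_j|\ge1$, inequality (2) also gives
$$\|(I-P)D_t\tilde\Gamma A_Sb\|^2\ge\mu^2n\sum_x|b_x|^2\gamma_x(t)^2,\qquad t\in\mathcal G.\tag{4}$$

**Step 2: Pinning a single source.** Define
$$h_0=\min_{x\in S}\sum_{m=1}^d\langle e_m,x\rangle,\qquad h_m=\max_{x\in S}\langle e_m,x\rangle\quad(1\le m\le d).$$
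Let $x^{(0)},\dots,x^{(d)}\in S$ attain these values. Choose $t'_m\in\mathcal G$ within $\eta$ of $x^{(m)}-x^{(0)}$, and put $t_0'=0$.

By (3), the unit vector $y'=\tilde\Gamma a(x^{(0)})/\|\tilde g\|$ satisfies $\|(I-\hat P)D_{t'_m}y'\|\le2\eta$ for $0\le m\le d$. Each $H_t$ is positive semidefinite, so the points $t'_m$ are kept and form a feasible tuple. The selected tuple $(t_1,\dots,t_d)$ is at least as wide, so
$$\sum_{m=1}^d\langle e_m,t_m\rangle\ge\sum_{m=1}^dh_m-h_0-d\eta.\tag{5}$$

Call $x\in S$ *compatible* if $\gamma_x(t_m)\le1/(4d)$ for all $1\le m\le d$. Define $v\in\mathbb R^d$ by
$$v_m=h_m-\langle e_m,t_m\rangle+\frac1{4d}.$$
A compatible $x$ satisfies $\langle e_m,x\rangle\le v_m$ for each $m$. By (5) and the definition of $h_0$,
$$|v-x|\le\sum_m\big(v_m-\langle e_m,x\rangle\big)\le d\eta+\frac14\le\frac38 .$$
Sources are at least $1$ apart, so at most one is compatible. Let $x_*$ be that source, or any source if there is none.

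Put $\epsilon_0=\tau+\eta$, and write $Py=\tilde\Gamma A_Sb$. Feasibility and (3) give
$$\|y-Py\|\le\epsilon_0,\qquad\|(I-P)D_{t_m}Py\|\le2\epsilon_0\quad(1\le m\le d).\tag{6}$$
Sum (4) over $t_1,\dots,t_d$. Each $x\ne x_*$ has $\gamma_x(t_m)>1/(4d)$ for some $m$, so
$$\frac{\mu^2n}{16d^2}\sum_{x\ne x_*}|b_x|^2\le4d\epsilon_0^2 .$$
Set $y_*=b_{x_*}\tilde\Gamma a(x_*)$. The upper bound in (1) yields
$$\|y-y_*\|\le\epsilon_0+8d^{3/2}\frac{\kappa\beta}{\mu}\epsilon_0=:\epsilon.\tag{7}$$
Here $\eta\le\epsilon\le C_d\kappa\beta\eta/\mu$, and we may assume $\epsilon\le1/2$.

Define $g_j^\circ=\sqrt{R_{jj}}\,(y_*)_j$. This is a nonzero multiple of $D_{x_*}g$, so $(g^\circ,S-x_*)$ is equivalent to $(g,S)$. Since $\|y_*\|\ge1/2$, every entry of $y_*$ has modulus at least $1/(2\kappa\sqrt n)$. Hence
$$\frac1n\sum_j\Big|\frac{\hat g_j}{g_j^\circ}-1\Big|^2=\frac1n\sum_j\frac{|y_j-(y_*)_j|^2}{|(y_*)_j|^2}\le4\kappa^2\epsilon^2 .$$

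**Step 3: Locating the remaining sources.** For $t\in\mathcal G$, let $r(t)=\mathrm{dist}(t,S-x_*)$. By (3) and (7), $F(t)$ differs from $\|(I-P)D_ty_*\|$ by at most $2\epsilon$. We have $\|y_*\|\le2$ and $\sqrt n\,|b_{x_*}|\ge1/(2\kappa)$. Using (4) for the lower bound,
$$\frac{\mu}{2\kappa}\min\{1,r(t)\}-2\epsilon\le F(t)\le2r(t)+2\epsilon .$$
So each point of $S-x_*$ has a grid point within $\eta$ at which $F\le4\epsilon$. Conversely, $F(t)\le4\epsilon$ implies $r(t)\le\epsilon':=12\kappa\epsilon/\mu$, where we may assume $\epsilon'\le1/8$.

Suppose $\hat x_1,\dots,\hat x_{l-1}$ are within $\epsilon'$ of distinct points of $S-x_*$. The grid point nearest to an unmatched source is at distance at least $3/4$ from all of them, so it is eligible in Step 4. Thus $F(\hat x_l)\le4\epsilon$, and $\hat x_l$ is within $\epsilon'$ of a source. That source is unmatched because $2\epsilon'<1/2$. Induction on $l$ proves the error bound.

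**Running time.** The grid has at most $C_d(\rho/\eta)^d$ points. For a kept point $t$, the corresponding unit eigenvector satisfies (6) with $t$ in place of $t_m$. Its projection $\tilde\Gamma A_Sb$ has norm at least $1/2$, so $\|b\|\ge1/(2\kappa\beta\sqrt n)$. Then (4) places $t$ within $4\kappa\beta\epsilon_0/\mu<1$ of $S-S$. Hence at most $C_d(\kappa\beta/\mu)^ds^2$ points are kept, and Step 3 examines at most the $d$th power of this number of tuples. ∎

## C Proof of Theorem 3.2

Write $f_z(u)=e^{i\langle u,z\rangle}$. Corollary 3.1 follows by combining part (b) with Theorem 3.1.

### C.1 Generic Arrays

By Theorem 2.1(b), we may assume shift-independence. This gives (1) with $\beta=\sqrt s$ and some $\mu>0$. For each $t\in S-S$, apply Lemma A.2, with parameter $\omega\in\mathbb R^d\setminus\{0\}$, to the $2s$ functions
$$f_z\ \ (z\in S),\qquad f_{x+t}\ \ (x\in S,\ x+t\notin S),\qquad\langle u,\omega\rangle f_{x+t}\ \ (x\in S,\ x+t\in S).$$
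For almost every array, their sample vectors are independent for all such $t$ and $\omega$.

Suppose (2) fails for every $\mu>0$. Then there are $t_l\to t$ and $b^{(l)}$ with $\sum_x|b^{(l)}_x|^2\gamma_x(t_l)^2=1$ and $D_{t_l}A_Sb^{(l)}\to0$ modulo $\mathrm{range}\,A_S$. If $t_l=t$ infinitely often, this contradicts shift-independence.

Otherwise pass to a subsequence with $(t_l-t)/|t_l-t|\to\omega$. Modulo $\mathrm{range}\,A_S$, the vector $a(x+t_l)/\gamma_x(t_l)$ converges. Its limit is $a(x+t)/\gamma_x(t)$ if $x+t\notin S$, and the sample vector of $i\langle u,\omega\rangle f_{x+t}$ if $x+t\in S$. These $s$ limits are independent modulo $\mathrm{range}\,A_S$. A limit point of the unit vectors $(b_x^{(l)}\gamma_x(t_l))_x$ gives a dependence among them, which is a contradiction. ∎

### C.2 Random Arrays

Let $S$ be $\Delta$-separated with $\Delta\ge16$. Fix a nonzero smooth $\chi$ with $0\le\chi\le p$. For $v\ne0$, put
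$$\psi_v=\frac{f_v-1}{\min\{1,|v|\}},$$
which is bounded by $2$ on the unit ball.

The Gram matrices of $\{1,u^{(1)},\dots,u^{(d)}\}$ and of $\{1,\psi_v\}$ in $L^2(\chi)$ have smallest eigenvalue at least $2c_0$, for some $c_0\in(0,1)$ independent of $v$. Here the $u^{(m)}$ are the coordinate functions. For the second family this follows by compactness:

- The two functions are independent for each $v\ne0$.
- As $v\to0$ along a unit direction $\omega$, $\psi_v$ tends uniformly to $i\langle u,\omega\rangle$.
- As $|v|\to\infty$, the Gram matrix tends to $\big(\int\chi\big)\left(\begin{smallmatrix}1&-1\\-1&2\end{smallmatrix}\right)$.

Set $\theta=\sqrt{c_0/(8s)}$, and fix a $\theta^2$-net of $\{|t|\le\rho+1\}$ with at most $(Cs\rho)^d$ points.

**Step 1: A family of functions at each net point.** Fix a net point $t^0$. For $x\in S$, let $z_x$ be a point of $S$ nearest to $x+t^0$, and put $v_x=x+t^0-z_x$. The family $\mathcal F$ consists of the functions $f_z$, $z\in S$, together with the following functions attached to each $x\in S$:

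1. $f_{x+t^0}$, if $|v_x|\ge\Delta/4$;
2. $f_{z_x}\psi_{v_x}$, if $\theta\le|v_x|<\Delta/4$;
3. $u^{(1)}f_{z_x},\dots,u^{(d)}f_{z_x}$, if $|v_x|<\theta$.

In cases 2 and 3, group $x+t^0$ with $z_x$ into a cluster. All other points of $S$ and $S+t^0$ form singleton clusters. Distinct clusters are at least $\Delta/4$ apart. Assign each function of $\mathcal F$ to its cluster. The diagonal blocks of the Gram matrix in $L^2(\chi)$ are then at least $2c_0I$.

For $|v|\le1$,
$$f_z\psi_v=\int_0^1i\langle u,v/|v|\rangle f_{z+\xi v}\,d\xi,$$
and for $|v|>1$ we have $f_z\psi_v=f_{z+v}-f_z$. So each function is a mixture, of bounded total mass, of functions $f_w$ and $u^{(m)}f_w$ with $w$ within distance $1$ of its cluster.

The Fourier transform of $\chi$ times a polynomial decays faster than any power. Hence the Gram entries between two clusters at distance $r$ are at most $Cr^{-d-1}$. Both $S$ and $S+t^0$ are $\Delta$-separated, so a packing argument bounds each off-block row sum by $C\Delta^{-d-1}$. For $\Delta\ge\Delta_0$ this is at most $c_0$. The Gram matrix of $\mathcal F$ is therefore at least $c_0I$ in $L^2(\chi)$, and hence in $L^2(p)$.

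The same decay bound, with a smooth compactly supported majorant of $p$, shows that the Gram matrix of $\{f_z:z\in S\}$ in $L^2(p)$ has norm at most a constant.

**Step 2: Sampling.** We use the matrix Chernoff inequality (Tropp, 2012, Theorem 1.1). Let $B$ be a sum of independent positive semidefinite $m\times m$ matrices of norm at most $K$, and let $\mathbb EB$ have extreme eigenvalues $\lambda_-\le\lambda_+$. Then
$$\mathbb P\{\lambda_{\min}(B)\le\lambda_-/2\}\le me^{-\lambda_-/(8K)},\qquad\mathbb P\{\lambda_{\max}(B)\ge2\lambda_+\}\le me^{-\lambda_+/(3K)}.$$
For $\mathcal F$ we have $m\le(d+1)s$, $K=4(d+1)s$ and $\lambda_-\ge c_0n$. For $\{f_z:z\in S\}$ we have $K=s$ and $n\le\lambda_+\le Cn$.

Take a union bound over the net. With probability at least $1-\delta$, every family $\mathcal F$ has empirical Gram matrix at least $(c_0/2)I$ for the norm $\|f\|_n^2=n^{-1}\sum_j|f(u_j)|^2$, and (1) holds.

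**Step 3: Extension to all shifts.** Let $|t-t^0|\le\theta^2$, and put $v=x+t-z_x$. We claim that, on the unit ball,
$$f_{x+t}\equiv\ell_x(\phi_x+\mathrm{err}_x)\quad\text{modulo }\mathrm{span}\{f_z:z\in S\},$$
where $\ell_x\ge\gamma_x(t)/2$ and $|\mathrm{err}_x|\le\theta$. Here $\phi_x$ is a combination of the functions attached to $x$, with a coefficient vector of unit norm.

1. In case 1, take $\ell_x=1$ and $\phi_x=f_{x+t^0}$. The error is at most $\theta^2$.
2. In case 2, take $\ell_x=\min\{1,|v_x|\}$ and $\phi_x=f_{z_x}\psi_{v_x}$. The error is at most $\theta^2/\ell_x\le\theta$, and $|v|\le2|v_x|$.
3. In case 3, take $\ell_x=|v|\le2\theta$ and $\phi_x=i\langle u,v/|v|\rangle f_{z_x}$. Taylor's theorem bounds the error by $|v|/2$. If $v=0$, any choice of $\phi_x$ works.

Now let $f=\sum_xb_xf_{x+t}-\sum_zb'_zf_z$, and put $J^2=\sum_x|b_x|^2\ell_x^2$. Then $f$ is a combination of $\mathcal F$ with coefficient norm at least $J$, plus a remainder bounded by $\theta\sqrt s\,J$. Thus
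$$\|f\|_n\ge\big(\sqrt{c_0/2}-\theta\sqrt s\big)J=\sqrt{c_0/8}\,J .$$
Minimizing over $b'$ proves (2) with $\mu=\sqrt{c_0/32}$. ∎

## D Proofs of Theorems 3.3 and 3.4

### D.1 Proof of Theorem 3.3

The algorithm runs over all $(z_0,\dots,z_k)\in\mathcal X^{k+1}$ and computes $\bigcap_mD_{-z_m}W$. If this is a line spanned by a vector $y$ with no zero entries, it computes $S'=\{z\in\mathcal X:D_zy\in W\}$. It returns $(y,S')$ as soon as $|S'|=s$. This takes time $N^{k+2}\mathrm{poly}(n)$.

We show that almost every array has the following properties for all $s$-subsets $S,S'$ of $\mathcal X$.

- **(G1)** All $s\times s$ minors of $A_S$ are nonzero, and any $s+1$ vectors $a(z)$ with distinct $z\in\mathcal X$ are independent.
- **(G2)** Some $z_0,\dots,z_k\in S$ satisfy $\bigcap_m\mathrm{range}\,A_{S-z_m}=\mathrm{span}\{a(0)\}$.
- **(G3)** If $S'$ is not a translate of $S$, no invertible diagonal matrix maps $\mathrm{range}\,A_S$ to $\mathrm{range}\,A_{S'}$.

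These properties imply correctness. By (G2) and (G1), some tuple produces a multiple of $g$ and the set $S$, so the algorithm returns an answer. For any returned pair, $\mathrm{diag}(y)A_{S'}$ spans $W$ by (G1). Then (G3) gives $S'=S-t$ for some $t$.

The diagonal matrix $\Gamma^{-1}\mathrm{diag}(y)D_{-t}$ therefore preserves $\mathrm{range}\,A_S$. By (G1), this space has a basis matrix $\binom{I}{B}$ in which $B$ has no zero entries. A diagonal matrix preserving such a space is scalar. So $(y,S')$ is equivalent to $(g,S)$.

Each property will follow from the nonvanishing of finitely many entire functions of $u$. A nonzero entire function vanishes on a null set of real points, so it suffices to check each function at one complex array.

Choose $\omega\in\mathbb R^d$ with $\langle\omega,\cdot\rangle$ injective on $\mathcal X-\mathcal X$, and set $u_j=-i(j-1)L\omega$ with $L$ large. Order $S$ so that $\xi_l=\langle\omega,x_l\rangle$ increases, and put $\zeta_l=e^{L\xi_l}$. Then $A_S$ is the Vandermonde matrix $(\zeta_l^{\,j-1})$. By the strict rearrangement inequality, its minor with exponents $j_1<\dots<j_s$ equals
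$$(1+o(1))\exp\Big(L\sum_lj_l\xi_l\Big)\qquad\text{as }L\to\infty.\tag{8}$$
This and the Vandermonde determinant of order $s+1$ prove (G1).

**Property (G2).** Let $r=n-s$, and identify linear functionals on $\mathbb C^n$ with polynomials in $X$ of degree less than $n$. The annihilator of $\mathrm{range}\,A_{S-x_l}$ is spanned by $X^hp_l(X)$ for $0\le h<r$, where
$$p_l(X)=\prod_{l'\le l}\Big(X-\frac{\zeta_{l'}}{\zeta_l}\Big)\prod_{l'>l}\Big(1-\frac{\zeta_l}{\zeta_{l'}}X\Big)\ \longrightarrow\ X^{l-1}(X-1)\qquad\text{as }L\to\infty.$$
Take $z_m=x_l$ with $l=\min\{1+mr,s\}$, for $0\le m\le k$. Since $kr\ge s-1$, the limiting polynomials include $X^h(X-1)$ for every $0\le h\le n-2$. These span a space of dimension $n-1$. So for large $L$, the intersection in (G2) has dimension at most one.

Under (G1), that dimension equals the nullity of the map
$$(b_0,\dots,b_k)\mapsto\big(A_{S-z_0}b_0-A_{S-z_m}b_m\big)_{m=1}^k .$$
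The bound on the dimension is therefore the nonvanishing of a minor, which is entire in $u$. The intersection always contains $a(0)$, so (G2) follows.

**Property (G3).** Number the first $s+2$ rows by $0,\dots,s+1$. For $i<j$, let $[i,j]$ be the minor of $A_S$ on these rows with $i$ and $j$ omitted. For $1\le l<s$, the ratio
$$\frac{[0,l]\,[l+1,s+1]}{[0,l+1]\,[l,s+1]}$$
depends only on $\mathrm{range}\,A_S$, and it is unchanged by rescaling the rows.

Put $\Sigma_i=\sum_{l>i}\xi_l$. For the minor $[i,j]$, the sum in (8) equals $\sum_l(l-1)\xi_l+\Sigma_i+\Sigma_{j-1}$. The ratio is therefore
$$(1+o(1))\,e^{L(\Sigma_{l-1}-2\Sigma_l+\Sigma_{l+1})}=(1+o(1))\,e^{L(\xi_l-\xi_{l+1})}.$$
If $S'$ is not a translate of $S$, their consecutive differences disagree for some $l$. By the choice of $\omega$, the two ratios then differ for large $L$. Clearing denominators gives the required nonzero entire function. ∎

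### D.2 Proof of Theorem 3.4

(a) For almost every array, all maximal minors of $A_S$ and $A_{S'}$ are nonzero. If $n\le s$, both ranges equal $\mathbb C^n$. If $n=s+1$, both are hyperplanes whose normal vectors have no zero entries. In either case some invertible diagonal $\Gamma'$ gives $\mathrm{range}(\Gamma'A_{S'})=W$.

Put $B=\Gamma'A_{S'}$, and let $B^+$ be its pseudoinverse. Then $Q'=B^+R(B^+)^*+I-B^+B$ is positive definite, and $R=BQ'B^*$.

(b) Take two sources at distance $\mathrm{diam}(S)$. Move one of them, $x$, directly away from the other by $\nu_0/2$, to a point $x'$. No pairwise distance decreases, and the diameter increases by $\nu_0/2$.

The matrix $E=a(x')a(x')^*-a(x)a(x)^*$ has zero diagonal and norm at most $2n|x-x'|=n\nu_0$. The set $S$ with error $E$ and the set $S'$ with no error give the same data, and $\kappa=1$ in both cases. A location error of size $h$ changes the diameter by at most $2h$. So the errors for $S$ and $S'$ sum to at least $\nu_0/4$. ∎
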